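\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cub}[2]{\left(\frac{#1}{#2}\right)_{3}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{\bfseries Certifying the absence of cubes in integral circle packings}
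\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that cubic reciprocity can obstruct the local--global principle for curvatures in integral circle packings. The previously known reciprocity obstructions were quadratic or quartic. Our method starts from an identity satisfied by every circle whose curvature is a cube, and uses reciprocity to evaluate a residue symbol on such circles. By a theorem of Kubota, this symbol is a character of an arithmetic group, which allows us to build packings that avoid these circles. We obtain a bounded Kleinian packing whose curvatures occupy every residue class to every modulus but include no cube. We also construct a packing with a cubic obstruction and a connected tangency graph, and we show that the local--global principle has a counterexample over every imaginary quadratic field.
\end{abstract}

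\section{Introduction}\label{sec:intro}

In 2003, Graham, Lagarias, Mallows, Wilks and Yan \cite{GLMWY} asked which integers occur as curvatures in an Apollonian circle packing. The question makes sense for a much wider class of packings, which we now define.

A \emph{disc} is one of the two open regions bounded by a circle on the Riemann sphere. Its \emph{curvature} is $1/r$ for the interior of a circle of radius $r$, is $-1/r$ for the exterior, and is $0$ for a half-plane. A \emph{packing} is a family of pairwise disjoint discs with dense union. It is \emph{bounded} if one of the discs contains $\infty$, and \emph{integral} if all the curvatures are integers. Following Kapovich and Kontorovich \cite{KK}, we call a packing \emph{Kleinian} if the complement of its discs is the limit set of a geometrically finite Kleinian group. Such a packing is \emph{defined over} an imaginary quadratic field $K$ if the group can be chosen to be conjugate to a subgroup of $\SL_2(\OO)$, where $\OO$ is the ring of integers of $K$. For example, Apollonian packings are Kleinian and are defined over $\Q(i)$.

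An integer $t$ is \emph{admissible} for an integral packing if, for every $q\ge1$, some curvature is congruent to $t$ modulo $q$. The packing satisfies the \emph{local--global principle} if every sufficiently large admissible integer is a curvature.

This principle was conjectured for Apollonian packings in \cite{GLMWY,FS}. In 2014, Bourgain and Kontorovich \cite{BK} proved that the exceptions have density zero. In 2019, Fuchs, Stange and Zhang \cite{FSZ} extended both the conjecture and the density theorem to a large class of Kleinian groups over arbitrary imaginary quadratic fields. Then, in 2023, Haag, Kertzer, Rickards and Stange \cite{HKRS} disproved the conjecture. Using quadratic and quartic reciprocity, they showed that many Apollonian packings omit families of admissible integers of the form $uk^2$ or $uk^4$ with $u$ fixed. Further \emph{reciprocity obstructions} followed, see Table~\ref{tab:known}.

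\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}
\hline
Setting & Reciprocity law & Reference\\
\hline\hline
Apollonian packings & quadratic, quartic & \cite{HKRS}\\
\hline
Semigroup orbits in $\SL_2(\Z)$ & quadratic & \cite{RS}\\
\hline
Octahedral and three other packing types & quadratic & \cite{Shi}\\
\hline
Eisenstein packings & quadratic & \cite{RSEis}\\
\hline
\end{tabular}
\caption{\label{tab:known} Previously known reciprocity obstructions.}
\end{table}

Cubic reciprocity is absent from this table. Its natural home is the field $\Q(\omega)$, where $\omega=(-1+\sqrt{-3})/2$. In May 2026, Rickards and Stange \cite{RSEis} developed a theory of integral packings over this field, but the obstructions they found were again quadratic. To our knowledge, the following problem has remained open.

\begin{problem}\label{prob:main}
Is there an integral Kleinian packing in which cubic reciprocity excludes infinitely many admissible cubes?
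\end{problem}

No finite collection of quadratic or quartic families can account for all cubes, because the cubes of distinct primes lie in distinct square classes. The usual strategy also meets a difficulty. It attaches a residue symbol to each circle of a given packing and checks that tangent circles have the same symbol. For cubic symbols, the supplementary laws at $3$ interfere with this check. In Section~\ref{sec:connected} we will see a natural packing over $\Q(\omega)$ on which the cubic symbol is not constant.

We answer Problem~\ref{prob:main} affirmatively. Our reciprocity step resembles the method that Grechuk and Go \cite{GG} use to prove that curves have no integer points. They derive, from a hypothetical solution, identities which make a product of auxiliary values a square or a cube modulo another auxiliary value, and then combine these identities by reciprocity. In our setting, a circle of curvature $k^3$ gives Eisenstein integers $c,d$ with
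\begin{equation}\label{eq:intro}
\bar c\,d-c\,\bar d=\bigl(-k\sqrt{-3}\bigr)^3 .
\end{equation}
Hence $c\bar d$ is a cube modulo $d$, and reciprocity forces the cubic symbol $(c/d)_3$ to be $1$. Unlike in \cite{GG}, this is not yet a contradiction, since \eqref{eq:intro} has many solutions. However, Kubota \cite{Kubota} discovered that $(c/d)_3$ is a character of a matrix group. The circles on which it takes a fixed value other than $1$ are therefore permuted by a lattice, and a Kleinian packing can be cut out of them.

The rest of the paper has five sections. Section~\ref{sec:method} sets up the method. Section~\ref{sec:cubes} constructs a bounded packing for which every integer is admissible and no curvature is a cube. Section~\ref{sec:fields} does the same for squares over every imaginary quadratic field. Section~\ref{sec:connected} gives a more delicate construction, in which the packing has a cubic obstruction and, like an Apollonian packing, a connected tangency graph. Section~\ref{sec:open} contains remarks and open questions.

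\section{The curvature identities method}\label{sec:method}

\subsection{Circles attached to an order}

Let $K\subset\mathbb C$ be an imaginary quadratic field with ring of integers $\OO$, and write $\Nm(\alpha)=\alpha\bar\alpha$. Fix an integer $f\ge2$, which must be even unless $K=\Q(\omega)$. Put
\[
R=\Z+f\OO=\Z+\Z\tau,\qquad \im\tau>0,\qquad \sqrt\Delta=\tau-\bar\tau .
\]
Then $|\Delta|\ge12$, and the only units of $R$ are $\pm1$. Let $G=\SL_2(R)$, and let $\Gamma(e)$ be the group of matrices in $\SL_2(\OO)$ congruent to the identity modulo $e$. Since $R/f\OO=\Z/f\Z$ and $\SL_2(\Z)$ maps onto $\SL_2(\Z/f\Z)$, we have
\begin{equation}\label{eq:G}
G=\Gamma(f)\SL_2(\Z).
\end{equation}
In particular, $G$ is a lattice in $\SL_2(\mathbb C)$. We use the notation
\[
\gamma=\mat abcd,\qquad T_r=\mat1r01,\qquad U_r=\mat10r1 .
\]

For $\gamma\in G$, write $c=c_1+c_2\tau$ and $d=d_1+d_2\tau$ with $c_i,d_i\in\Z$, and define
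\[
n=n(\gamma)=n(c,d)=c_1d_2-c_2d_1 .
\]
Direct expansion gives the two identities on which the method rests:
\begin{equation}\label{eq:identities}
\bar c\,d-c\,\bar d=n\sqrt\Delta,\qquad\qquad d_2c-c_2d=n .
\end{equation}

Let $\Rh=\mathbb R\cup\{\infty\}$, and let $\cS=\{\gamma\Rh:\gamma\in G\}$ be the \emph{Schmidt arrangement} of $R$. Each circle bounds a hyperbolic plane in the upper half-space $\HH^3$. Parts (i)--(iii) of the next proposition are standard; see \cite{Stange} for maximal orders.

\begin{proposition}\label{prop:circles}
Let $\gamma\in G$.
\begin{enumerate}
\item[(i)] The image of the upper half-plane under $\gamma$ has curvature $\sqrt{|\Delta|}\,n(\gamma)$.
\item[(ii)] If $n(\gamma)=0$, then $\gamma\in T_r\SL_2(\Z)$ for some $r\in R$. In particular, the stabilizer of $\Rh$ in $G$ is $\SL_2(\Z)$.
\item[(iii)] The planes bounded by the circles of $\cS$ are pairwise disjoint and form a locally finite family. Those which are not vertical lie below height $1$.
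\item[(iv)] If $e$ is a multiple of $f$ and $d\equiv1\pmod e$, then for every nonzero integer $q$ there is $j\in\Z$ such that $d+jec$ is coprime to $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $n=0$, then $c$ and $d$ are linearly dependent over $\Z$. Right multiplication by an element of $\SL_2(\Z)$ makes $c=0$, and then $a=d=\pm1$. This proves (ii), and shows that $\gamma\Rh$ is one of the horizontal lines $\Rh+j\tau$ with $j\in\Z$.

If $n\ne0$, the pole $-d/c$ is not real, and it lies in the lower half-plane exactly when $n>0$. The centre of $\gamma\Rh$ is
\[
\gamma(-\bar d/\bar c)=-\frac{\beta}{n\sqrt\Delta},\qquad\text{where}\quad \beta=a\bar d-b\bar c .
\]
Its distance from $\gamma(\infty)=a/c$ is $1/|\bar cd-c\bar d|=1/(|n|\sqrt{|\Delta|})$. This proves (i). These formulas also give the height bound and local finiteness in (iii).

Every $r\in R$ satisfies $\bar r\equiv r\pmod{\sqrt\Delta R}$. Hence $\beta\in1+\sqrt\Delta R$, so $\re\beta\in1+(\Delta/2)\Z$ and $|\re\beta|\ge1$. The distance from the centre of $\gamma\Rh$ to the real line is $|\re\beta|$ times the radius. Thus no circle of $\cS$ crosses $\Rh$. By $G$-invariance no two circles of $\cS$ cross, and (iii) follows.

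For (iv), consider a prime number $p\mid q$. If $p\mid e$, there is no condition on $j$. Otherwise, since $c$ and $d$ are coprime, each prime ideal above $p$ excludes at most one class of $j$ modulo $p$. There are at most two such ideals. If $p=2$, then $f$ is odd, so $K=\Q(\omega)$ and there is only one. The Chinese remainder theorem finishes the proof.
\end{proof}

By (ii), the integer $n(X)=n(\gamma)$ and the group $L(X)=\Z c+\Z d$ depend only on the circle $X=\gamma\Rh$. From now on we divide all curvatures by $\sqrt{|\Delta|}$, which amounts to a dilation of the plane. The two discs bounded by $X$ then have curvatures $\pm n(X)$.

\subsection{The cubic reciprocity step}\label{sec:step}

Let $K=\Q(\omega)$. We recall the properties of the cubic residue symbol \cite[Chapter~9]{IR}. For coprime $d,e\equiv\pm1\pmod3$, and for $c$ coprime to $d$,
\begin{equation}\label{eq:reciprocity}
\cub ed=\cub de,\qquad \cub{\bar c}{\bar d}=\cub cd^{-1}.
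\end{equation}
For $d=u+v\omega\equiv1\pmod3$ with $u,v\in\Z$, the supplementary laws are
\begin{equation}\label{eq:supplement}
\cub\omega d=\omega^{(1-u-v)/3},\qquad
\cub{1-\omega}d=\omega^{(u-1)/3},\qquad
\cub3d=\omega^{v/3}.
\end{equation}
A symbol whose denominator is a unit equals $1$.

We need two consequences. By \eqref{eq:reciprocity}, each of the following symbols is its own inverse, so that
\begin{equation}\label{eq:trivial}
\cub{\bar d}d=1,\qquad \cub xy=1 .
\end{equation}
Here $d\equiv\pm1\pmod 3$ is coprime to $\bar d$, and $x,y$ are coprime ordinary integers with $3\nmid y$. Next, let $c\ne0$ and let $d\equiv1\pmod3$ be coprime to $c$. Writing $c=\pm\omega^i(1-\omega)^jc_0$ with $c_0\equiv1\pmod3$, we find that
\begin{equation}\label{eq:period3}
\cub c{d'}=\cub cd\qquad\text{if } d'\equiv d \text{ both modulo } 9 \text{ and modulo } c .
\end{equation}

We will use the following result of Kubota \cite{Kubota}, in the form given by Patterson \cite[Section~2]{Patterson}.

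\begin{theorem}[Kubota, Patterson]\label{th:kubota}
The map $\kappa_3(\gamma)=(c/d)_3$ is a homomorphism from $\Gamma(3)$ to $\{1,\omega,\omega^2\}$. It extends to a homomorphism on $\Gamma(3)\SL_2(\Z)$ which is trivial on $\SL_2(\Z)$.
\end{theorem}

The character is often written as $(c/a)_3$; evaluating that expression at $\gamma^{-1}$ gives our version. By \eqref{eq:G}, the extension is defined on all of $G$ when $f=3$. For this value of $f$, the number $\sqrt\Delta=(-\sqrt{-3})^3$ is itself a cube.

\begin{proposition}\label{prop:cube}
Let $K=\Q(\omega)$ and $f=3$. If $\gamma\in G$ and $n(\gamma)$ is the cube of an integer, then $\kappa_3(\gamma)=1$.
\end{proposition}

\begin{proof}
Neither $n$ nor $\kappa_3$ changes under right multiplication by $\SL_2(\Z)$. If $n=0$, Proposition~\ref{prop:circles}(ii) reduces the claim to $\gamma=T_r$ with $r\in3\OO$, where it is clear.

Let $n=k^3\ne0$. By \eqref{eq:G} and Proposition~\ref{prop:circles}(iv), we may assume that $\gamma\in\Gamma(3)$ and that $d$ is coprime to $3k$. The first identity in \eqref{eq:identities} is now \eqref{eq:intro}, and gives
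\[
c\,\bar d\equiv\bigl(k\sqrt{-3}\bigr)^3\pmod d .
\]
Thus $\bar d$ is coprime to $d$, and $(c/d)_3(\bar d/d)_3=1$. The second factor is $1$ by \eqref{eq:trivial}.
\end{proof}

\begin{example}\label{ex:nontrivial}
The character $\kappa_3$ is not trivial. Indeed, the matrix
\[
\gamma=\mat{1-3\omega}{-3\omega^2}{3}{1+3\omega}\in\Gamma(3)
\]
has $n(\gamma)=3$, and \eqref{eq:supplement} gives $\kappa_3(\gamma)=\omega$.
\end{example}

\subsection{Cutting out a packing}\label{sec:cut}

Let $\Lambda\subset G$ be a subgroup of finite index, and let $\cA\subset\cS$ be nonempty and $\Lambda$-invariant. A \emph{chamber} of $\cA$ is a connected component of the complement in $\HH^3$ of the planes bounded by the circles of $\cA$. By Proposition~\ref{prop:circles}(iii), each side of each of these planes borders exactly one chamber. We call the plane, and also its boundary circle, a \emph{face} of that chamber.

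The complement of a chamber $\Omega$ is a disjoint union of closed half-spaces, one beyond each face. Let $\cP(\Omega)$ be the family of discs at infinity of these half-spaces, and let $\Lambda_\Omega$ be the stabilizer of $\Omega$ in $\Lambda$. The idea of obtaining packings by cutting an arithmetic orbifold along totally geodesic surfaces is taken from \cite{KK}. We include a proof of the version we need.

\begin{proposition}\label{prop:cut}
The family $\cP(\Omega)$ is an integral Kleinian packing defined over $K$, with group $\Lambda_\Omega$. For every face $g\Rh$ with $g\in G$, this group contains $\Lambda\cap g\SL_2(\Z)g^{-1}$.
\end{proposition}

\begin{proof}
The discs are pairwise disjoint, and their curvatures are integers. Each plane of $\cA$ avoids $\Omega$, so each circle of $\cA$ lies in the closure of one of the discs. Every orbit of the lattice $\Lambda$ on the Riemann sphere is dense. Hence the circles of $\cA$ have dense union, and so do the discs.

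The group $\Lambda\cap g\SL_2(\Z)g^{-1}$ preserves the face $g\Rh$ and each of its sides, so it preserves $\Omega$. It has finite index in $g\SL_2(\Z)g^{-1}$, so its limit set is $g\Rh$. Since the discs have dense union, their complement is the closure of the union of their boundary circles. It is therefore contained in the limit set of $\Lambda_\Omega$. Conversely, the orbit of a point of $\Omega$ stays in $\Omega$ and cannot accumulate inside a disc. Thus the limit set is exactly the complement of the discs.

The finite subgroups of $\SL_2(\OO)$ have bounded order. To prove geometric finiteness, it is then enough to show that the $1$-neighbourhood of the convex hull of the limit set has finite volume modulo $\Lambda_\Omega$ \cite{Bowditch}. This neighbourhood is covered by $\Omega$ and the $1$-neighbourhoods of its faces. The quotient $\Lambda_\Omega\backslash\Omega$ embeds in $\Lambda\backslash\HH^3$, so it has finite volume. Each face has finite area modulo its stabilizer in $\Lambda_\Omega$, so its $1$-neighbourhood has finite volume modulo that stabilizer. Finally, $\Lambda$ has finitely many orbits on pairs consisting of a plane of $\cS$ and one of its sides. An element of $\Lambda$ which takes the $\Omega$-side of one face to the $\Omega$-side of another lies in $\Lambda_\Omega$. Hence there are finitely many faces modulo $\Lambda_\Omega$, and the total volume is finite.
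\end{proof}

\section{A packing without cubes}\label{sec:cubes}

In this section we solve Problem~\ref{prob:main} in a strong form: the packing has no congruence obstructions, and every cube is missing.

\begin{theorem}\label{th:cubes}
There is a bounded integral Kleinian packing, defined over $\Q(\omega)$, for which every integer is admissible and no curvature is the cube of an integer.
\end{theorem}

By Proposition~\ref{prop:cube} and Example~\ref{ex:nontrivial}, Theorem~\ref{th:cubes} is the case $f=m=3$, $\kappa=\kappa_3$ of the following result.

\begin{proposition}\label{prop:certificate}
Let $\kappa$ be a nontrivial homomorphism from $G$ to the group of $m$-th roots of unity. Suppose that $\kappa(\gamma)=1$ whenever $|n(\gamma)|$ is the $m$-th power of an integer, including $0$. Then there is a bounded integral Kleinian packing, defined over $K$, for which every integer is admissible and no curvature is an $m$-th power.
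\end{proposition}

\begin{proof}
Let $\zeta\ne1$ be a value of $\kappa$, and put
\[
\Lambda=\ker\kappa,\qquad \cA=\{\gamma\Rh:\gamma\in G,\ \kappa(\gamma)=\zeta\}.
\]
The group $\Lambda$ is normal and of finite index. It contains $\SL_2(\Z)$ and all $T_r$ with $r\in R$, because $n$ vanishes on these matrices. The set $\cA$ is $\Lambda$-invariant, and $|n(X)|$ is not an $m$-th power for any $X\in\cA$. By Proposition~\ref{prop:cut}, every chamber of $\cA$ gives an integral Kleinian packing with no $m$-th powers among its curvatures.

The set $\cA$ contains no lines. Hence all points of height greater than $1$ lie in a single chamber $\Omega_\infty$, whose stabilizer contains every $T_r$. We claim that this stabilizer maps onto $\SL_2(R/qR)$ for every $q\ge1$.

Let $g\Rh$ be a face of $\Omega_\infty$. By \eqref{eq:G} and Proposition~\ref{prop:circles}(iv), we may choose $g$ so that its lower right entry $d$ is coprime to $q$. Then $\Nm(d)$ is coprime to $q$, so $d$ is a unit in $R/qR$. By Proposition~\ref{prop:cut}, the stabilizer contains $M=gU_1g^{-1}$, whose lower left entry is $d^2$. For suitable $x,y\in R$ we therefore have
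\[
T_xMT_y\equiv\mat0{-d^{-2}}{d^2}0\pmod{qR}.
\]
Conjugating the $T_r$ by this matrix gives all the $U_r$ modulo $qR$. Elementary matrices generate $\SL_2$ over a finite commutative ring, and the claim follows.

The $\Lambda$-orbit of $\infty$ is dense, so there is $h\in\Lambda$ such that $h^{-1}(\infty)$ lies in a disc of $\cP(\Omega_\infty)$. Put $\Omega=h\Omega_\infty$. Then $\cP(\Omega)$ is bounded. The group $\Lambda_\Omega$ is conjugate to the stabilizer of $\Omega_\infty$, so it also maps onto $\SL_2(R/qR)$.

Let $D$ be any disc of $\cP(\Omega)$, with boundary $g\Rh$. There is a sign $\varepsilon$ such that $\gamma D$ has curvature $\varepsilon n(\gamma g)$ for all $\gamma\in\Lambda_\Omega$. Given integers $t$ and $q\ge1$, choose $\gamma\in\Lambda_\Omega$ with $\gamma g\equiv U_{-\varepsilon t\tau}\pmod{qR}$. Since $n(U_{-\varepsilon t\tau})=\varepsilon t$, the disc $\gamma D$ has curvature congruent to $t$ modulo $q$. Thus every integer is admissible, even for the single orbit $\Lambda_\Omega D$.
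\end{proof}

These packings fall under the density theorem of \cite{FSZ}, of which we quote a special case. Let $H\subset\PSL_2(\OO)$ be a geometrically finite, Zariski dense group of infinite covolume that contains $\PSL_2(\Z)$. Let $g,g'\in\PSL_2(\OO)$, with $g'\Rh$ tangent to $\Rh$, and scale the orbit $gHg'\Rh$ so that its curvatures are integers with no common factor. Then, for some $\eta>0$, all but $O(N^{1-\eta})$ of the positive integers up to $N$ that are admissible for this orbit occur as its curvatures. The following consequence is not used elsewhere in the paper.

\begin{corollary}\label{cor:density}
For each packing constructed in Proposition~\ref{prop:certificate}, there is $\eta>0$ such that all but $O(N^{1-\eta})$ of the positive integers up to $N$ are curvatures.
\end{corollary}

\begin{proof}
Let $g\Rh$ be a face of $\Omega$, and let $H$ be the image of $g^{-1}\Lambda_\Omega g$ in $\PSL_2(\OO)$. By Proposition~\ref{prop:cut}, $H$ is geometrically finite and contains $\PSL_2(\Z)$. Its limit set is neither the whole sphere nor contained in a circle, so it has infinite covolume and is Zariski dense. Both circles $gT_{\pm\tau}\Rh$ belong to $\cA$. No plane of $\cS$ meets the region above height $1$ between the planes over $\Rh$ and $\Rh\pm\tau$, so one of these two circles is a face of $\Omega$. Every integer is admissible for its orbit, and the quoted theorem applies with $g'=T_{\pm\tau}$.
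\end{proof}

\section{Extending the method to other fields}\label{sec:fields}

Cubic symbols are available only over $\Q(\omega)$, but quadratic symbols are available over every imaginary quadratic field. In this section we use the second identity in \eqref{eq:identities} to treat all these fields at once.

\begin{theorem}\label{th:squares}
For every imaginary quadratic field $K$, there is a bounded integral Kleinian packing, defined over $K$, for which every integer is admissible and no curvature is a square.
\end{theorem}

Let $(c/d)_2$ be the quadratic residue symbol of $K$, and suppose that $d\equiv1\pmod8$. Then $\Nm(d)\equiv1\pmod 8$. For an ordinary integer $x$ coprime to $d$, Euler's criterion gives
\begin{equation}\label{eq:jacobi}
(x/d)_2=J(x,\Nm(d)),
\end{equation}
where $J$ is the Jacobi symbol. The element $d$ is a square in every completion of $K$ above $2$, and $K$ has no real places. Hence, for $c\ne0$ coprime to $d$, Hilbert reciprocity gives
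\[
(c/d)_2=\prod_{\mathfrak p\mid c,\ \mathfrak p\nmid2}(d/\mathfrak p)_2^{v_{\mathfrak p}(c)} .
\]
In particular,
\begin{equation}\label{eq:period2}
(c/d')_2=(c/d)_2\qquad\text{if } d'\equiv d\text{ both modulo }8\text{ and modulo }c .
\end{equation}
Kubota's theorem \cite{Kubota}, see also \cite[Sections~3 and~6]{BMS}, states in this case that $\kappa_2(\gamma)=(c/d)_2$ is a homomorphism from $\Gamma(8)$ to $\{\pm1\}$.

\begin{proof}[Proof of Theorem~\ref{th:squares}]
Take $f=8$. We extend $\kappa_2$ to $G$ and verify the hypotheses of Proposition~\ref{prop:certificate} with $m=2$.

\emph{Extension to $G$.} Let $\gamma\in\Gamma(8)$. Since $bc\equiv-1\pmod d$ and $(-1/d)_2=1$, we also have $\kappa_2(\gamma)=(b/d)_2$. The bottom row of $T_1^{-1}\gamma T_1$ is $(c,d+c)$, and the right column of $U_1^{-1}\gamma U_1$ has entries $b$ and $d-b$. By \eqref{eq:period2}, both conjugations preserve $\kappa_2$; the cases $c=0$ and $b=0$, respectively, are immediate. As $T_1$ and $U_1$ generate $\SL_2(\Z)$, the character $\kappa_2$ is invariant under conjugation by this group. It is trivial on $\Gamma(8)\cap\SL_2(\Z)$ by \eqref{eq:jacobi}, since there $\Nm(d)=d^2$. By \eqref{eq:G}, it extends to a homomorphism on $G$ which is trivial on $\SL_2(\Z)$.

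\emph{Nontriviality.} Choose a prime ideal $\mathfrak p\nmid2$ and an element $d\equiv1\pmod8$ with $v_{\mathfrak p}(d)=1$. Choose $c\in8\OO$ which is a nonresidue modulo $\mathfrak p$ and is $1$ modulo the other primes dividing $d$. Then $(c/d)_2=-1$. Take $a,b\in\OO$ with $ad-bc=1$. The matrix with rows $(a-bc,\,b-bd)$ and $(c,d)$ lies in $\Gamma(8)$ and has $\kappa_2=-1$.

\emph{Square curvatures.} Suppose that $|n(\gamma)|$ is a square. If $n=0$, then $\kappa_2(\gamma)=1$ by Proposition~\ref{prop:circles}(ii). Otherwise, as before, we may assume that $\gamma\in\Gamma(8)$ and that $d$ is coprime to $n$. We may also assume that $d$ is not a unit. By \eqref{eq:identities},
\[
d_2c\equiv n\pmod d .
\]
Thus $d_2$ is nonzero and coprime to $d$, and \eqref{eq:jacobi} gives
\[
\kappa_2(\gamma)=J(n,\Nm(d))\,J(d_2,\Nm(d)).
\]
The first factor is $1$, because $|n|$ is a square and $\Nm(d)\equiv1\pmod8$. By quadratic reciprocity, the second factor equals $J(\Nm(d),w)$, where $w$ is the odd part of $|d_2|$. This is also $1$, because $\Nm(d)\equiv d_1^2\pmod{d_2}$.
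\end{proof}

\section{A packing with connected tangency graph}\label{sec:connected}

The \emph{tangency graph} of a packing has the discs as vertices, with an edge between any two whose boundaries are tangent. This graph is connected for Apollonian packings, whereas the construction of Section~\ref{sec:cubes} gives no such guarantee. We now show that a cubic obstruction is compatible with connectedness.

\begin{theorem}\label{th:connected}
There is an integral Kleinian packing, defined over $\Q(\omega)$, with the following properties. Its tangency graph is connected, every integer congruent to $1$ modulo $24$ is admissible, and no cube congruent to $1$ modulo $24$ is a curvature.
\end{theorem}

Throughout this section, $K=\Q(\omega)$, $f=2$ and $\tau=\sqrt{-3}$. Thus $R=\Z[\sqrt{-3}]$ and $\sqrt\Delta=2\sqrt{-3}$. We will remove a sparse set of circles from $\cS$ and show that the tangency graph survives.

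\subsection{The circles to be removed}

Call $X\in\cS$ \emph{marked} if $n(X)\equiv\pm1\pmod{24}$. If $X=\gamma\Rh$ is marked, then $c,d$ form a basis of $R/18R$ over $\Z/18\Z$. After right multiplication by an element of $\SL_2(\Z)$, we may therefore assume that $d\equiv1\pmod{18}$. Put
\[
\Lambda=\{\lambda\in\Gamma(144):\kappa_3(\lambda)=1\}.
\]
This is a subgroup of finite index in $G$. Since $144\,\OO\subset24R$, it preserves the set of marked circles.

\begin{proposition}\label{prop:symbol}
Let $X=\gamma\Rh$ be marked, with $d\equiv1\pmod{18}$, and put $n=n(X)$. Then $L(X)$ contains elements $\delta$ coprime to $n$, and each of them satisfies
\[
\cub cd=\cub\delta n .
\]
The common value $s(X)$ depends only on $X$, and $s(\lambda X)=s(X)$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
By \eqref{eq:period3}, replacing $d$ by $d+18jc$ does not change $(c/d)_3$. By Proposition~\ref{prop:circles}(iv), we may thus assume that $d$ is coprime to $n$. From \eqref{eq:identities} we get $c\bar d\equiv-2\sqrt{-3}\,n\pmod d$, and $(2\sqrt{-3}/d)_3=1$ by \eqref{eq:period3} with $d'=1$. Hence \eqref{eq:trivial} and \eqref{eq:reciprocity} give
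\[
(c/d)_3=(n/d)_3=(d/n)_3 .
\]
For $\delta\in L(X)$, the integer $n(\delta,d)$ is divisible by $n$, so $\bar\delta d\equiv\delta\bar d\pmod n$. If $\delta$ is coprime to $n$, it follows from \eqref{eq:reciprocity} that $(d/n)_3(\delta/n)_3^{-1}$ is its own inverse, and so equals $1$. This proves the displayed formula, whose right-hand side does not involve $\gamma$.

For the invariance, put $\gamma'=T_{-b}\gamma U_{-c}$. Its bottom row is $(c(1-d),d)$ and its upper right entry is $b(1-d)$. Hence $\gamma'\in\Gamma(18)$ and $\kappa_3(\gamma')=s(X)$. For $\lambda\in\Lambda$, write
\[
\lambda\gamma=T_b\gamma''U_c,\qquad\text{where}\quad\gamma''=(T_{-b}\lambda T_b)\gamma'\in\Gamma(18).
\]
If $(c'',d'')$ is the bottom row of $\gamma''$, then that of $\lambda\gamma$ is $(c''+cd'',d'')$. Thus $s(\lambda X)=\kappa_3(\gamma'')$. If $(u,v)$ is the bottom row of $\lambda$, then that of $T_{-b}\lambda T_b$ is $(u,v+bu)$. As $9\mid u$, formula \eqref{eq:period3} shows that $\kappa_3(T_{-b}\lambda T_b)=\kappa_3(\lambda)=1$, the case $u=0$ being clear. By Theorem~\ref{th:kubota}, $\kappa_3(\gamma'')=\kappa_3(\gamma')=s(X)$.
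\end{proof}

We define
\[
\cD=\{X\in\cS: X\text{ is marked and }s(X)=1\},\qquad \cA=\cS\setminus\cD .
\]
Both sets are $\Lambda$-invariant. If $X$ is marked and $n=n(X)$ is a cube, then $(\delta/n)_3=1$, so $X\in\cD$.

\subsection{Cells and their neighbour graphs}

We call the chambers of the full arrangement $\cS$ \emph{cells}. Let $C_0$ be the cell containing the points of height greater than $1$ above the strip $0<\im z<\sqrt3$. The two cells with face $\Rh$ are $C_0$ and $T_{-\tau}C_0$, so every cell is a $G$-translate of $C_0$.

Let $X=\gamma\Rh$ be a face of a cell $C$. Put $\varepsilon=1$ if $C=\gamma C_0$, and $\varepsilon=-1$ if $C=\gamma T_{-\tau}C_0$. Then $Y=\gamma T_{\varepsilon\tau}\Rh$ is another face of $C$, tangent to $X$ at $\gamma(\infty)$. We call $X$ and $Y$ \emph{neighbours in $C$}. This symmetric relation is the immediate tangency of \cite{Stange}. The bottom row of $\gamma T_{\varepsilon\tau}$ is $(c,d+\varepsilon\tau c)$, so
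\begin{equation}\label{eq:neighbour}
n(Y)=n(X)+\varepsilon\Nm(c),\qquad c\in L(Y).
\end{equation}
Suppose that $n(X)\ne0$. As $\gamma$ runs over its coset modulo $\SL_2(\Z)$, the entry $c$ runs over the primitive elements of the lattice $L(X)$, and $Y$ depends only on $\pm c$. We write $Y=Y_c$.

\begin{proposition}\label{prop:cell}
Any two faces of a cell are joined by a chain of neighbours in that cell.
\end{proposition}

\begin{proof}
It suffices to treat $C_0$. Its faces with $n=0$ are $\Rh$ and $\Rh+\tau$, and these are neighbours. Let $X$ be a face with $n=n(X)\ne0$. The cell $C_0$ lies outside the hemisphere over $X$, so $\varepsilon n<0$.

The lattice $L(X)$ has covolume $\sqrt3\,|n|$. By Hermite's bound for planar lattices, a shortest nonzero vector $c\in L(X)$ has $\Nm(c)\le2|n|$, with equality only if $L(X)=c\,\Z[\omega]$. In the case of equality, $L(X)$ would be an ideal of $\Z[\omega]$ containing two coprime elements. It would then contain $\omega$, which is not in $R$. Hence $0<\Nm(c)<2|n|$, and \eqref{eq:neighbour} gives $|n(Y_c)|<|n|$. The result follows by induction on $|n|$.
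\end{proof}

The next proposition shows that a chain can always go around a marked circle.

\begin{proposition}\label{prop:bypass}
Let $X$ be a marked face of a cell $C$. Then no neighbour of $X$ in $C$ is marked, and any two such neighbours are joined by a chain of unmarked neighbours in $C$.
\end{proposition}

\begin{proof}
Put $\nu=\varepsilon n(X)$, so that $\nu\equiv\pm1\pmod{24}$. The index of $L=L(X)$ in $R$ is coprime to $6$. Since $\Nm(x+y\tau)=x^2+3y^2$, the three nonzero classes in $L/2L$ are described by
\[
\text{(I) }\Nm\equiv4\!\!\pmod8,\qquad
\text{(II) }\Nm\equiv\nu\!\!\pmod4,\qquad
\text{(III) }\Nm\equiv-\nu\!\!\pmod4 .
\]
By \eqref{eq:neighbour}, $\varepsilon n(Y_c)=\nu+\Nm(c)$ is either even or congruent to $\nu+4$ modulo $8$. Hence $Y_c$ is not marked.

\emph{A chain from $Y_c$ to $Y_d$.} Let $c,d$ be a basis of $L$. After a change of sign, it is the bottom row of some $\gamma$ with $X=\gamma\Rh$. Put
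\[
T=T_{\varepsilon\tau},\qquad S=\mat0{-1}10,\qquad
W=TST^{-1}S=\mat2{-\varepsilon\tau}{-\varepsilon\tau}{-1}.
\]
The trace of $W$ is $1$, so $W^3=-I$. The circles $\Rh$ and $T\Rh$ are neighbours in $\gamma^{-1}C$. The matrix $S$ preserves $\Rh$ and its sides, and $TST^{-1}$ preserves $T\Rh$ and its sides. Hence both matrices, and therefore $W$, preserve this cell. Applying $TST^{-1}$ to the pair $\Rh,T\Rh$ shows that $W\Rh$ and $T\Rh$ are neighbours. Consequently
\begin{equation}\label{eq:chain}
\gamma T\Rh,\quad \gamma W\Rh,\quad \gamma WT\Rh,\quad \gamma W^2\Rh,\quad \gamma W^2T\Rh
\end{equation}
is a chain of neighbours in $C$. Its first term is $Y_c$. Its last term is $Y_d$, because $W^2T\Rh=W^{-1}T\Rh=ST\Rh$.

Put $A=\Nm(c)$ and $B=\Nm(d)$. The alternating form $n$ satisfies $n(u,\tau u)=\Nm(u)$ and $n(\tau u,\tau v)=3n(u,v)$. The bottom rows of $\gamma W$ and $\gamma W^{-1}$ are
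\[
(2c-\varepsilon\tau d,\,-\varepsilon\tau c-d)\qquad\text{and}\qquad(-c+\varepsilon\tau d,\ \varepsilon\tau c+2d),
\]
and $\Nm(2c-\varepsilon\tau d)=4A+3B+12\nu$. Together with \eqref{eq:neighbour}, this shows that the values of $\varepsilon n$ on the three middle terms of \eqref{eq:chain} are
\[
n_2=-5\nu-2A-B,\qquad n_3=7\nu+2A+2B,\qquad n_4=-5\nu-A-2B .
\]
Modulo $3$, each of $A,B$ is $0$ or $1$. They are not both $0$, since $3\nmid n(c,d)$.

\emph{Chains without marked circles.} Let $d$ be of class (I). Then $A$ is odd, so $n_4$ is even.

If $c$ is of class (II), then $n_2\equiv\nu+4$ and $n_3\equiv\nu\pmod8$, while $n_3\equiv\nu-A-B\not\equiv\nu\pmod3$. Thus no term of \eqref{eq:chain} is marked.

If $c$ is of class (III), then $n_3\equiv-3\nu$ and $n_2\equiv\nu\pmod8$, while $n_2\equiv\nu+A-B\pmod3$. Thus no term is marked provided that $A\not\equiv B\pmod3$. Every primitive $c$ of class (III) belongs to such a basis. Indeed, complete $c$ to a basis with $d$ of class (I). If $3\mid A$, then $3\nmid B$. If $3\nmid A$, replacing $d$ by a suitable $d+2jc$ makes $3\mid B$.

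\emph{Conclusion.} The Farey graph of $L$ has the primitive elements up to sign as vertices and the bases as edges, and it is connected. The vertices adjacent to a vertex $c$ of class (III) are the elements $d+jc$ with $j\in\Z$. They form a path whose classes alternate between (I) and (II). Hence the vertices of classes (I) and (II) span a connected subgraph. Each edge of this subgraph gives a chain without marked circles, and each vertex of class (III) is attached to the subgraph by another such edge.
\end{proof}

\subsection{Completing the construction}

\begin{proof}[Proof of Theorem~\ref{th:connected}]
Let $\Omega$ be the chamber of $\cA$ containing $C_0$. By Proposition~\ref{prop:cut}, $\cP(\Omega)$ is an integral Kleinian packing defined over $\Q(\omega)$. Every circle $X\in\cS$ for which $\pm n(X)$ is a cube congruent to $1$ modulo $24$ lies in $\cD$. Hence no such cube is a curvature.

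\emph{Connectedness.} The chamber $\Omega$ is a union of cells glued along planes of $\cD$, and its faces are those faces of these cells that lie in $\cA$. By Propositions~\ref{prop:cell} and~\ref{prop:bypass}, the unmarked faces of one cell are connected by tangencies, and every marked face is tangent to one of them. If two cells share a face $\gamma\Rh\in\cD$, then $\gamma T_\tau\Rh$ and $\gamma T_{-\tau}\Rh$ are unmarked faces of the two cells, and they are tangent to each other at $\gamma(\infty)$. By local finiteness, any two cells in $\Omega$ are joined by finitely many such steps. Thus the tangency graph is connected.

\emph{A family of surviving circles.} Let $x,y,k$ be pairwise coprime positive integers with $k\equiv6\pmod{36}$. We claim that
\[
F(x,y,k)=x^2+k^2(3y^2-1)
\]
is a curvature of $\cP(\Omega)$. Choose $p\in\Z$ with $py\equiv x\pmod k$, and $\sigma\in\SL_2(\Z)$ with bottom row $(k,p)$. Then $X=\sigma T_\tau\Rh$ is a face of $C_0$ with $\varepsilon=-1$, $n(X)=k^2$ and $L(X)=\Z k+\Z(p+k\tau)$. The element
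\[
\alpha=x+ky\tau=\frac{x-py}{k}\cdot k+y\,(p+k\tau)
\]
is primitive in $L(X)$, since $\gcd(x,y)=1$. By \eqref{eq:neighbour}, the face $Y=Y_\alpha$ of $C_0$ satisfies
\[
n(Y)=k^2-\Nm(\alpha)=-F,\qquad \alpha\in L(Y).
\]
As $F\equiv1\pmod{24}$, this face is marked. The element $\alpha\equiv\pm1\pmod3$ is coprime to $k$, and hence to $F$. By Proposition~\ref{prop:symbol} and \eqref{eq:reciprocity},
\[
s(Y)=\cub\alpha F=\cub F\alpha=\cub k\alpha^{2}.
\]
Write $k=3k'$, so that $3\nmid k'$. By \eqref{eq:reciprocity} and \eqref{eq:trivial}, we have $(k'/\alpha)_3=(x/k')_3=1$. The coefficient of $\omega$ in $\alpha$ is $2ky$, which is not divisible by $9$, so $(3/\alpha)_3\ne1$ by \eqref{eq:supplement}. Therefore $s(Y)\ne1$, and $Y$ is a face of $\Omega$. The corresponding disc is the interior of $Y$, and its curvature is $F$.

\emph{Admissibility.} Let $t\equiv1\pmod{24}$. For every prime $\ell$, we solve $F(x,y,k)=t$ in $\Z_\ell$ with $x$ and $y$ units.
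\begin{itemize}
\item For $\ell=2,3$, take $y=1$ and $k=6$. Then $t-72\equiv1\pmod{24}$ is the square of a unit.
\item For $\ell\ge5$ with $\ell\nmid t$, take $y=1$. The congruence $x^2+2k^2\equiv t\pmod\ell$ has at least $\ell-1\ge4$ solutions, of which at most two have $x\equiv0$.
\item For $\ell\ge5$ with $\ell\mid t$, take $k=1$. The congruence $x^2+3y^2\equiv1\pmod\ell$ has $\ell-J(-3,\ell)\ge6$ solutions, of which at most four have $xy\equiv0$.
\end{itemize}
In the last two cases, Hensel's lemma in $x$ gives a solution in $\Z_\ell$.

Given $q\ge1$, combine these solutions modulo $36q$ by the Chinese remainder theorem. Choose a positive $k$ in the resulting class, so that $k\equiv6\pmod{36}$. By Dirichlet's theorem, we may choose distinct primes $x,y>k$ in their classes. Then $F(x,y,k)$ is a curvature congruent to $t$ modulo $q$. Hence $t$ is admissible.
\end{proof}

\section{Discussion, AI use, and open questions}\label{sec:open}

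Reflection in a circle $\gamma\Rh$ is the map $z\mapsto\gamma\bigl(\overline{\gamma^{-1}(z)}\bigr)$, which preserves $\cS$. Hence curvatures remain integral under repeated reflections in the circles of our packings. In the terminology of \cite{KN}, all these packings are superintegral.

The obstructions in Theorems~\ref{th:cubes} and~\ref{th:squares} have a simple group-theoretic source. The group of the packing maps onto every congruence quotient $\SL_2(R/qR)$, yet it lies in the proper subgroup $\ker\kappa$ of finite index. Thus these failures of the local--global principle come from the failure of the congruence subgroup property that Kubota's character detects \cite{Kubota,BMS}.

This paper was written by an AI system, Claude. The proofs do not rely on computer calculations, and they have not been formalized.

Two questions remain open. First, we have not determined the full set of curvatures of any of these packings. For the packing in Theorem~\ref{th:cubes}, the number of missing positive integers up to $N$ is at least $\lfloor N^{1/3}\rfloor$, and it is $O(N^{1-\eta})$ by Corollary~\ref{cor:density}. Is every sufficiently large non-cube a curvature? Second, our groups are geometrically finite, but we do not show that they can be replaced by groups generated by finitely many reflections. Does some crystallographic packing in the sense of \cite{KN} have a cubic obstruction?

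\begin{thebibliography}{99}

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre. Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$. \emph{Publ. Math. IH\'ES}, 33:59--137, 1967.

\bibitem{BK} J. Bourgain and A. Kontorovich. On the local-global conjecture for integral Apollonian gaskets. \emph{Invent. Math.}, 196:589--650, 2014.

\bibitem{Bowditch} B. H. Bowditch. Geometrical finiteness for hyperbolic groups. \emph{J. Funct. Anal.}, 113:245--317, 1993.

\bibitem{FS} E. Fuchs and K. Sanden. Some experiments with integral Apollonian circle packings. \emph{Exp. Math.}, 20:380--399, 2011.

\bibitem{FSZ} E. Fuchs, K. E. Stange and X. Zhang. Local-global principles in circle packings. \emph{Compos. Math.}, 155:1118--1170, 2019.

\bibitem{GLMWY} R. L. Graham, J. C. Lagarias, C. L. Mallows, A. R. Wilks and C. H. Yan. Apollonian circle packings: number theory. \emph{J. Number Theory}, 100:1--45, 2003.

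\bibitem{GG} B. Grechuk and E. Go. Certifying non-existence of integer points on curves. arXiv preprint, October 2026.

\bibitem{HKRS} S. Haag, C. Kertzer, J. Rickards and K. E. Stange. The local-global conjecture for Apollonian circle packings is false. \emph{Ann. of Math.}, 200:749--770, 2024. arXiv:2307.02749.

\bibitem{IR} K. Ireland and M. Rosen. \emph{A Classical Introduction to Modern Number Theory}. Second edition, Springer, 1990.

\bibitem{KK} M. Kapovich and A. Kontorovich. On superintegral Kleinian sphere packings, bugs, and arithmetic groups. \emph{J. Reine Angew. Math.}, 798:105--142, 2023.

\bibitem{KN} A. Kontorovich and K. Nakamura. Geometry and arithmetic of crystallographic sphere packings. \emph{Proc. Natl. Acad. Sci. USA}, 116:436--441, 2019.

\bibitem{Kubota} T. Kubota. Ein arithmetischer Satz \"uber eine Matrizengruppe. \emph{J. Reine Angew. Math.}, 222:55--57, 1966.

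\bibitem{Patterson} S. J. Patterson. A cubic analogue of the theta series. \emph{J. Reine Angew. Math.}, 296:125--161, 1977.

\bibitem{RS} J. Rickards and K. E. Stange. Reciprocity obstructions in semigroup orbits in $\mathrm{SL}(2,\Z)$. arXiv:2401.01860, 2024.

\bibitem{RSEis} J. Rickards and K. E. Stange. Eisenstein circle packings and the Eisenpint Schmidt arrangement. arXiv:2605.16053, 2026.

\bibitem{Shi} H. Shi, W. Shi, I. Whitehead, H. Williams-Tracy and J. Z. Zhang. The local-global conjecture is false for generalized circle packings. Preprint, 2025.

\bibitem{Stange} K. E. Stange. The Apollonian structure of Bianchi groups. \emph{Trans. Amer. Math. Soc.}, 370:6169--6219, 2018.

\end{thebibliography}

\end{document}
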